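\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\supp}{supp}

\title[Depth and $h$-vectors of hypergraph coloring complexes]{Depth, $h$-Vectors and Homotopy Types of Hypergraph Coloring Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hypergraph, coloring complex, chromatic polynomial, Cohen-Macaulay, regularity, $h$-vector}

\begin{document}

\begin{abstract}
Breuer, Dall and Kubitzke found hypergraph coloring complexes that are not Cohen-Macaulay, have negative $h$-numbers, or are not wedges of spheres. We determine all hypergraphs whose coloring complex is Cohen-Macaulay and, more generally, all those for which it is sequentially Cohen-Macaulay. For every $r$-uniform hypergraph on $r+d$ vertices, Cohen-Macaulay or not, we prove that the $h$-vector is positive and increasing up to the index $(d-5)/11$. As $r$ and $d$ tend to infinity, it is increasing up to $(\frac12-o(1))d$ and positive up to $(\frac1{e-1}-o(1))d$, and these two constants are optimal. Finally, we show that every finite connected complex is homotopy equivalent to a coloring complex of the same dimension, up to wedging with top-dimensional spheres.
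\end{abstract}

\maketitle

\section{Introduction}

The coloring complex of a graph was introduced by Steingr\'imsson \cite{Ste} in order to study the chromatic polynomial by means of Stanley-Reisner theory. Jonsson \cite{Jon} proved that it is Cohen-Macaulay, and Hultman \cite{Hul} that it is shellable. Hersh and Swartz \cite{HS} found a convex ear decomposition, which implies that the first half of its $h$-vector is weakly increasing. The construction was extended to hypergraphs in \cite{LR,BDK}. If $H$ is $r$-uniform on $n=r+d$ vertices, then its coloring complex $\Delta_H$ has dimension $d-1$, and the $h$-vector of $\Delta_H$ is tied to the chromatic polynomial $\chi_H$ by
\begin{equation}\label{eq:series}
\sum_{k\ge0}\bigl((k+1)^n-\chi_H(k+1)\bigr)z^k=\frac{h_0+h_1z+\dots+h_dz^d}{(1-z)^{d+2}},
\end{equation}
see \cite[Section 4.2]{BDK}.

Breuer, Dall and Kubitzke \cite{BDK} showed that much of the theory for graphs does not carry over. They proved that $\Delta_H$ is not Cohen-Macaulay if $H$ has two disjoint edges and is not a graph. They bounded the $f$-vector, gave an example whose last $h$-number is negative, and found by computer a connected coloring complex that is not a wedge of spheres.

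In this paper we measure how far each of these failures goes. First, we replace their sufficient condition by a classification:
\begin{quote}
\emph{$\Delta_H$ is Cohen-Macaulay if and only if $H$ is a graph, or the edges of $H$ pairwise intersect and its edge ideal has a linear resolution.}
\end{quote}
This is the uniform case of a classification of the sequentially Cohen-Macaulay coloring complexes, which covers all hypergraphs. Second, we show that the inequalities $0<h_0<h_1<\cdots$ hold in a linear range for \emph{every} uniform hypergraph. For large $r$ and $d$ we find the ranges exactly, to first order: monotonicity persists up to $d/2$, as for graphs, and positivity up to $d/(e-1)\approx0.582\,d$. By \eqref{eq:series}, these are linear inequalities for the chromatic polynomial. Third, we show that apart from top-dimensional spheres there is no restriction on the homotopy type.

Our topological results build on work on diagonal subspace arrangements. Their homology is given by the formulas of Goresky-MacPherson and Ziegler-\v{Z}ivaljevi\'c \cite{ZZ}, and was related to free resolutions by Peeva, Reiner and Welker \cite{PRW}. Kim \cite{Kim} gave a sufficient condition for obtaining a wedge of spheres. The closest result is due to Tril \cite{Tril}. For pairwise intersecting edges he identified the diagonal arrangement with a coordinate arrangement and computed the cohomology of its complement; see also \cite{IK} for edges of size greater than $n/2$. We use this identification as Lemma~\ref{lem:coord}. Positivity of $h$-vectors for other generalized chromatic polynomials was obtained by White \cite{Whi} from the Cohen-Macaulay property, which is not available here.

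Section~\ref{sec:prelim} collects notation and the results we quote. In Section~\ref{sec:CM} we express the depth of $\Delta_H$ through regularities of edge ideals (Theorem~\ref{thm:depth}) and deduce the classification (Theorem~\ref{thm:CM}). Section~\ref{sec:enum} contains the inequalities for $h$-vectors (Theorems~\ref{thm:linear} and~\ref{thm:sharp}). The best range for a fixed small $r$ remains open, see Remark~\ref{rem:open}. Homotopy types are treated in Section~\ref{sec:homotopy}.

\section{Definitions and preliminaries}\label{sec:prelim}

We fix a field $\Bbbk$. Homology, depth, regularity and the Cohen-Macaulay property are all taken over $\Bbbk$.

\subsection{Simplicial complexes}
The \emph{depth} of a simplicial complex $\Delta$ is that of its Stanley-Reisner ring. Let $U$ be the open cone over $\Delta$, with apex $0$. By \cite{Mun},
\begin{equation}\label{eq:munkres}
\depth\Delta=\min\{j: H_j(U,U\setminus p)\ne0\text{ for some }p\in U\}.
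\end{equation}
We have $H_j(U,U\setminus0)=\tH_{j-1}(\Delta)$, and the cohomology with compact supports is $H^j_c(U)=\tH^{j-1}(\Delta)$.

The complex $\Delta$ is \emph{Cohen-Macaulay} if $\depth\Delta=\dim\Delta+1$. For $m\le\dim\Delta$, its $m$-skeleton is Cohen-Macaulay if and only if $\depth\Delta\ge m+1$. It is \emph{sequentially Cohen-Macaulay} if for every $m$ the subcomplex generated by the $m$-dimensional faces is Cohen-Macaulay \cite{Duv}. Equivalently, for every $m\le\dim\Delta$, the facets of dimension at least $m$ generate a complex of depth at least $m+1$. A complex is Cohen-Macaulay if and only if it is pure and sequentially Cohen-Macaulay.

For a complex $K$ on $[n]$ we put $O(K)=\{x\in\RR^n:\|x\|_1=1,\ \supp x\in K\}$. This is the subcomplex of the cross-polytope obtained by doubling each vertex of $K$. Taking absolute values of the coordinates retracts $O(K)$ onto $K$.

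\subsection{Hypergraphs}
A \emph{hypergraph} $H=([n],E)$ has at least one edge, all its edges have at least two elements, and no edge contains another. Isolated vertices are allowed. We call $H$ \emph{intersecting} if any two edges meet. An edge is \emph{large} if it has at least three elements. A set $W\subseteq[n]$ is \emph{stable} if it contains no edge of size two. If $W$ contains an edge, then $H[W]$ is the hypergraph on $W$ formed by the edges inside $W$, and
\[
K_W=\{\sigma\subseteq W: W\setminus\sigma\text{ contains an edge}\}.
\]
We write $K_H$ for $K_{[n]}$; its facets are the complements of the edges. The value $\chi_H(k)$ counts the $k$-colorings of $[n]$ with no monochromatic edge.

The faces of the \emph{coloring complex} $\Delta_H$ are the ordered partitions of $[n]$ in which some block contains an edge. Subfaces arise by merging adjacent blocks. The facets consist of one edge $F$ and singletons, and have dimension $n-|F|-1$. In particular, $\Delta_H$ is pure exactly when $H$ is uniform.

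\subsection{Edge ideals}
The \emph{edge ideal} $I_H\subseteq\Bbbk[x_1,\dots,x_n]$ is generated by the monomials $\prod_{v\in F}x_v$, $F\in E$. By Hochster's formula \cite[Theorem 1.34]{MS}, its multigraded Betti numbers are $\beta_{i,W}=\dim\tH_{i-1}(K_W)$. So its regularity is
\begin{equation}\label{eq:reg}
\reg I_H=\max\{|W|-i:\tH_{i-1}(K_W)\neq0\}.
\end{equation}
An ideal has a \emph{linear resolution} if it is generated in one degree $r$ and has regularity $r$. For $I_H$ this means that $K_H$ is Cohen-Macaulay \cite{ER}. An ideal $I$ is \emph{componentwise linear} if for every $s$ its elements of degree $s$ generate an ideal that is zero or has a linear resolution. By the truncation criterion of \cite{EG}, this holds if and only if $\reg I_{\le s}\le s$ for all $s$, where $I_{\le s}$ is generated by the elements of degree at most $s$.

\section{The depth of the hypergraph coloring complex}\label{sec:CM}

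\subsection{Depth from the point of view of arrangements}
For an edge $F$, let $L_F\subseteq\RR^n/\RR(1,\dots,1)$ be the subspace of vectors that are constant on $F$. The union $U_H=\bigcup_{F\in E}L_F$ is the open cone over $\Delta_H$, see \cite[Theorem 3.1]{HRW} and \cite[Section 3.1]{BDK}. It is convenient to work with
\[
\rho(H)=n-\depth\Delta_H.
\]
Since $\dim\Delta_H\le n-3$, we have $\rho(H)\ge2$.

\begin{lemma}\label{lem:depth}
Let $H$ be a hypergraph.
\begin{itemize}
\item[(i)] $\depth\Delta_H=\min\{j:\tH_{j-1}(\Delta_H)\ne0\}$.
\item[(ii)] $\rho(H)\ge\rho(H[W])$ for every $W$ containing an edge.
\item[(iii)] If $F$ and $F'$ are disjoint edges, then $\rho(H)\ge|F|+|F'|-2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P$ be the poset of intersections of non-empty families of the $L_F$, ordered by reverse inclusion. By \cite{ZZ}, the homology of the link of a central arrangement is $\bigoplus_{x\in P}\tH_*(S^{\dim x-1}*\Delta(P_{<x}))$, where $\Delta(\cdot)$ denotes the order complex. Near a point $p$, the set $U_H$ agrees with the union of those $L_F$ that contain $p$. The poset of this subarrangement is the order ideal $\{x\in P:p\in x\}$. Therefore
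\[
H_j(U_H,U_H\setminus p)\cong\bigoplus_{x\in P,\ p\in x}\tH_{j-1-\dim x}(\Delta(P_{<x})).
\]
Every summand occurs for $p=0$. Together with \eqref{eq:munkres}, this proves (i) and gives
\[
\rho(H)=\max\{\codim x-i: x\in P,\ \tH_i(\Delta(P_{<x}))\ne0\}.
\]
The poset of $H[W]$ is an order ideal of $P$, with the same codimensions. This proves (ii). For (iii), take $x=L_F\cap L_{F'}$ and $i=0$. Then $\codim x=|F|+|F'|-2$, and $P_{<x}$ consists of the two incomparable elements $L_F$ and $L_{F'}$.
\end{proof}

The following observation is contained in \cite[Section 4]{Tril}.

\begin{lemma}\label{lem:coord}
If $H$ is intersecting, then the quotient map restricts to a homeomorphism from $\{x\in\RR^n:x\text{ vanishes on an edge}\}$ onto $U_H$. In particular, $\Delta_H$ is homeomorphic to $O(K_H)$.
\end{lemma}

\begin{proof}
For each edge $F$, the subspace of vectors vanishing on $F$ is mapped isomorphically onto $L_F$. So the map is surjective and closed. Suppose that $x$ vanishes on $F$, that $x'$ vanishes on $F'$, and that $x-x'$ is constant. A vertex of $F\cap F'$ shows that $x=x'$. Finally, the map commutes with positive scalings.
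\end{proof}

Next we allow an arbitrary set of edges of size two in addition to the intersecting ones.

\begin{theorem}\label{thm:depth}
Suppose that the large edges of $H$ pairwise intersect. Then $\depth\Delta_H=n-R$, where
\[
R=\max\bigl(\{2\}\cup\{\reg I_{H[W]}: W\text{ is stable and contains an edge}\}\bigr).
\]
\end{theorem}

\begin{proof}
Subsets of stable sets are stable. So by \eqref{eq:reg}, $R$ is the maximum of $2$ and the numbers $|W|-i$, where $W$ is stable and $\tH_{i-1}(K_W)\ne0$. For such a pair, $H[W]$ is intersecting. By Lemma~\ref{lem:coord}, $K_W$ is a retract of $\Delta_{H[W]}$, so $\depth\Delta_{H[W]}\le i$. Lemma~\ref{lem:depth}(ii) gives $\rho(H)\ge|W|-i$. Hence $\rho(H)\ge R$.

By Lemma~\ref{lem:depth}(i), it remains to show that $H^j_c(U_H)=0$ for $j<n-R$. Let $G$ be the set of edges of size two, and let $U_G$ be the (possibly empty) union of their hyperplanes. The complement of $U_G$ is a disjoint union of open convex sets of dimension $n-1$. Thus $H_c^j(U_G)=0$ for $j<n-2$, and it suffices to treat $U_H\setminus U_G$. Lemma~\ref{lem:coord}, applied to the large edges, identifies this space with
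\[
X=\{x\in\RR^n: x\text{ vanishes on a large edge, and }x_u\ne x_v\text{ for all }\{u,v\}\in G\}.
\]

A point $x\in X$ defines an acyclic orientation $\mathcal O$ of $G$, with $u\to v$ if $x_u<x_v$, and a set $N=\{v:x_v<0\}$. Let $X_{\mathcal O,N}$ be the set of points with given $\mathcal O$ and $N$. The orientation is locally constant on $X$, and $N$ can only shrink in a limit. So if we list the pieces by increasing $|N|$, each initial union is closed in $X$. By the long exact sequences in $H_c^*$, it is enough to prove the vanishing for each non-empty piece.

Fix such a piece. No arc enters $N$ from outside. Let $W$ be the set of vertices outside $N$ that have no in-neighbor outside $N$. Then $W$ is stable. For $x\in X_{\mathcal O,N}$ and $v\notin N\cup W$ we have $x_v>0$, so all zeros of $x$ lie in $W$. We record the following data:
\begin{itemize}
\item the restriction $x|_N$, which lies in the open convex set of negative vectors compatible with $\mathcal O$;
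\item the positive numbers $x_v-\max\{x_u:u\to v\}$ for $v\notin N\cup W$;
\item the restriction $x|_W$, a non-negative vector with support in $K_W$.
\end{itemize}
As $\mathcal O$ is acyclic, any choice of these data determines a unique point of $X_{\mathcal O,N}$, recursively and continuously. Hence $X_{\mathcal O,N}$ is homeomorphic to the product of $\RR^{n-|W|}$ and the open cone over $K_W$. It follows that $H^j_c(X_{\mathcal O,N})\cong\tH^{i-1}(K_W)$ with $i=j-n+|W|$. If this group is non-zero, then $n-j=|W|-i\le R$, as required.
\end{proof}

\subsection{The Cohen-Macaulay classification}

\begin{theorem}\label{thm:CM}
Let $H$ be any hypergraph.
\begin{itemize}
\item[(i)] $\Delta_H$ is sequentially Cohen-Macaulay if and only if the large edges of $H$ pairwise intersect and $I_{H[W]}$ is componentwise linear for every stable set $W$ containing an edge.
\item[(ii)] The following are equivalent.
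\begin{itemize}
\item[(a)] $\Delta_H$ is Cohen-Macaulay.
\item[(b)] $\tH_i(\Delta_H)=0$ for all $i<\dim\Delta_H$.
\item[(c)] $H$ is a graph, or $H$ is intersecting and $I_H$ has a linear resolution.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
Let $H_{\le s}$ be the hypergraph on $[n]$ formed by the edges of size at most $s$. Its coloring complex is generated by the facets of $\Delta_H$ of dimension at least $n-s-1$. So $\Delta_H$ is sequentially Cohen-Macaulay if and only if $\rho(H_{\le s})\le s$ whenever $H_{\le s}$ has an edge.

If there are disjoint edges with $3\le|F|\le|F'|=s$, then $\rho(H_{\le s})\ge s+1$ by Lemma~\ref{lem:depth}(iii). Otherwise Theorem~\ref{thm:depth} applies to every $H_{\le s}$, and these hypergraphs have the same stable sets as $H$. The condition then reads $\reg (I_{H[W]})_{\le s}\le s$ for all $s$ and all stable $W$. This proves (i).

The equivalence of (a) and (b) is Lemma~\ref{lem:depth}(i). Each of (a) and (c) forces $H$ to be $r$-uniform for some $r$. For $r=2$ the conditions in (i) are vacuous. For $r\ge3$, (a) implies that $H$ is intersecting, by (i). For such $H$, Theorem~\ref{thm:depth} and \eqref{eq:reg} give $\depth\Delta_H=n-\reg I_H$, while $\dim\Delta_H+1=n-r$.
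\end{proof}

\begin{example}\label{ex:CM}\rm
(i) Let $H$ be obtained from a graph $G$ by adding the same new vertex to every edge. By Fr\"oberg's theorem \cite{Fro}, $\Delta_H$ is Cohen-Macaulay if and only if the complement of $G$ is chordal.

(ii) The six-vertex triangulation of $\RR P^2$ contains exactly one triple from each complementary pair. So it equals $K_H$ for an intersecting $3$-uniform hypergraph $H$, whose arrangement is also considered in \cite{Tril}. The complex $\Delta_H$ is Cohen-Macaulay if and only if $\operatorname{char}\Bbbk\ne2$. Thus a coloring complex can be Cohen-Macaulay over $\mathbb Q$ without being shellable.
\end{example}

\section{The chromatic polynomial and the $h$-vector}\label{sec:enum}

Throughout this section $H$ is $r$-uniform, $d=n-r$, and $h_i=h_i(\Delta_H)$.

\subsection{The $h$-vector in the Cohen-Macaulay case}
If $H$ is intersecting, then each improper coloring has exactly one color class that contains an edge. Choosing its color and its complement, we get
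\begin{equation}\label{eq:chi}
(k+1)^n-\chi_H(k+1)=(k+1)\sum_{\sigma\in K_H}k^{|\sigma|}=\sum_{j=0}^dh_j(K_H)\,k^j(k+1)^{d+1-j}.
\end{equation}

\begin{proposition}
Fix $d$, and let $H$ range over the hypergraphs that are not graphs and have a Cohen-Macaulay coloring complex of dimension $d-1$. The polynomials $k^n-\chi_H(k)$ that occur are exactly
\[
\sum_{j=0}^dm_j(k-1)^jk^{d+1-j},\qquad (m_0,\dots,m_d)\text{ an $M$-sequence}.
\]
For every such $H$, the polynomial $\sum_ih_iz^i$ has only real zeros.
\end{proposition}

\begin{proof}
The $M$-sequences are the $h$-vectors of Cohen-Macaulay complexes \cite[Theorem II.3.3]{Sta}. By Theorem~\ref{thm:CM}, $H$ is intersecting and $K_H$ is Cohen-Macaulay. Conversely, view a Cohen-Macaulay $(d-1)$-complex as a complex on $[n]$ with $n>2d+2$. It is then $K_H$ for an intersecting $H$ with large edges. So the first claim follows from \eqref{eq:chi}.

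Let $K'$ be the cone over $K_H$. The middle term of \eqref{eq:chi} counts the multichains $\sigma_1\subseteq\dots\subseteq\sigma_k$ in $K'$. By \eqref{eq:series}, $\Delta_H$ therefore has the same $h$-polynomial as the barycentric subdivision $\sd K'$. Since $h(K')$ is non-negative, this polynomial is real-rooted by \cite{BW}.
\end{proof}

\subsection{A decomposition by linear orders}
From now on $H$ is an arbitrary uniform hypergraph. Number its edges $F_1,F_2,\dots$. Let $g_t(k)$ count the maps $[n]\to\{0,\dots,k\}$ that vanish on $F_t$ and are constant on no $F_s$ with $s<t$. Sorting improper colorings by their first monochromatic edge gives
\[
(k+1)^n-\chi_H(k+1)=(k+1)\sum_tg_t(k).
\]
Define $q(z)=\sum_iq_iz^i=(1-z)^{d+1}\sum_{t,k}g_t(k)z^k$, with $q_i=0$ for $i<0$. Applying $1+z\frac{d}{dz}$ to $q(z)/(1-z)^{d+1}$ and comparing with \eqref{eq:series}, we find
\begin{equation}\label{eq:hq}
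\begin{aligned}
h_i&=(i+1)q_i+(d+1-i)q_{i-1},\\
h_i-h_{i-1}&=(i+1)(q_i-q_{i-1})+(d+2-i)(q_{i-1}-q_{i-2}).
\end{aligned}
\end{equation}

Fix $t$ and a linear order $\pi$ of the $d$ vertices outside $F_t$. By a \emph{composition} we mean a sequence $(b_0,\dots,b_j)$ of integers with sum $d$, where $b_0\ge0$ and $b_1,\dots,b_j\ge1$. Its $j$ \emph{cuts} divide $\pi$ into segments $B_0,\dots,B_j$. The first segment is \emph{allowed} if $F_t\cup B_0$ contains no $F_s$ with $s<t$. A later segment is allowed if it contains no such $F_s$ itself. The composition is \emph{admissible} if all its segments are allowed. Refinements of admissible compositions are admissible. Put $y=z/(1-z)$ and
\[
Q_{t,\pi}(z)=(1-z)^d\sum_{(b_0,\dots,b_j)\text{ admissible}}\frac{y^j}{b_0!\cdots b_j!}.
\]
A map counted by $g_t(k)$ consists of allowed level sets $B_0,\dots,B_j$ and a choice of $j$ non-zero values. Each sequence of level sets arises from $b_0!\cdots b_j!$ orders $\pi$, and $\sum_k\binom kjz^k=y^j/(1-z)$. Hence
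\begin{equation}\label{eq:qQ}
q(z)=\sum_{t,\pi}Q_{t,\pi}(z).
\end{equation}
We will prove our inequalities for each summand separately.

\subsection{Bounds for all uniform hypergraphs}

\begin{theorem}\label{thm:linear}
Let $H$ be any $r$-uniform hypergraph on $r+d$ vertices, and let $\ell=\lfloor(d-5)/11\rfloor$. Then
\[
1=h_0<h_1<\dots<h_\ell .
\]
If $H'$ arises from $H$ by deleting edges, then $h_i(\Delta_H)\ge h_i(\Delta_{H'})$ for $i\le\ell$. In particular, for $i\le\ell$ the number $h_i$ is at least the number of permutations of $[d+1]$ with $i$ descents, and a single edge attains this bound.
\end{theorem}

The idea is that merging two long segments costs a large binomial factor. This produces enough factors $1+62z$ to outweigh the powers of $1-z$.

\begin{lemma}\label{lem:pieces}
Each $Q_{t,\pi}$ is a non-negative linear combination of polynomials
\[
z^a(1+62z)^m(1-z)^{d-a-m}\qquad\text{with}\quad a,m\ge0,\quad a+m\le d\le5m+9(a+1).
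\]
\end{lemma}

\begin{proof}
Call a composition \emph{fine} if all its parts are at most $9$. To each composition we assign a fine one, by splitting every part $b\ge10$ into $5,\dots,5,b'$ with $5\le b'\le9$. Call a cut of a fine composition \emph{free} if the part on its left equals $5$ and the part on its right is at least $5$. The compositions assigned to a given fine one are exactly those obtained from it by deleting some set of free cuts.

Fix a fine composition with $m$ free cuts and $a$ other cuts. Then $a+m\le d\le5m+9(a+1)$. For a set $U$ of free cuts, let $\omega(U)$ be the weight $\prod1/b_i!$ of the composition obtained by deleting $U$ if it is admissible, and $0$ otherwise. Substituting $1=(1+63y)-63y$ once for each element of $U$, we write the contribution of these compositions as
\[
\sum_U\omega(U)\,y^{a+m-|U|}=\sum_TZ_T\,y^{a+m-|T|}(1+63y)^{|T|},\qquad Z_T=\sum_{U\supseteq T}(-63)^{|U\setminus T|}\omega(U).
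\]
The pair $(a+m-|T|,|T|)$ satisfies the same inequalities as $(a,m)$, and $(1-z)(1+63y)=1+62z$. So it remains to show $Z_T\ge0$. We use the induction familiar from the Lov\'asz local lemma, compare \cite{SS}.

If $\omega(T)=0$, then all terms of $Z_T$ vanish. Otherwise let $s_1,\dots,s_p$ be the parts left after deleting $T$. For $u\le v$ set
\[
w(u,v)=63^{v-u}\frac{s_u!\cdots s_v!}{(s_u+\dots+s_v)!}
\]
if the cuts between the parts $u,\dots,v$ are all free and deleting them gives an allowed segment. Set $w(u,v)=0$ otherwise. Then $w(v,v)=1$. Both parts next to a free cut are at least $5$, and $\binom{10}5=4\cdot63$, so $w(u-1,v)\le w(u,v)/4$. Moreover $Z_T=\omega(T)Z(p)$, where $Z(0)=1$ and
\[
Z(v)=\sum_{u=1}^v(-1)^{v-u}w(u,v)Z(u-1).
\]
We claim that $Z(v)\ge Z(v-1)/2>0$. This is clear for $v=1$. If it holds below $v$, then the terms of the alternating sum decrease in absolute value as $u$ decreases. Hence $Z(v)\ge Z(v-1)-Z(v-2)/4\ge Z(v-1)/2$.
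\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Take $a,m$ as in Lemma~\ref{lem:pieces}. Put $M=d-a-m$ and $(1+62z)^m(1-z)^M=\sum_jc_jz^j$, with $c_{-1}=0$. Logarithmic differentiation gives
\[
jc_j=\bigl(62m-M-61(j-1)\bigr)c_{j-1}-62(m+M-j+2)c_{j-2}\qquad(j\ge1).
\]
We show by induction that $c_j\ge49c_{j-1}\ge0$ as long as $a+j\le\ell$. The case $j=0$ is trivial. For $j\ge1$ the subtracted term is at most $\frac{62}{49}d\,c_{j-1}$, by the induction hypothesis. So it suffices to check that
\begin{align*}
62m-M-61(j-1)-\tfrac{62}{49}d-49j&=63m+a+61-110j-\tfrac{111}{49}d\\
&\ge10.3\,d-50-112.4\,(a+j)\ \ge\ 0 .
\end{align*}
The first inequality uses $m\ge(d-9a-9)/5$ and $j\ge1$. The second uses $a+j\le(d-5)/11$.

By Lemma~\ref{lem:pieces}, it follows that $[z^i]Q_{t,\pi}\ge49[z^{i-1}]Q_{t,\pi}\ge0$ for $i\le\ell$. As $q_0=1$, we get
\begin{equation}\label{eq:qsmall}
0<q_0<q_1<\dots<q_\ell,
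\end{equation}
and the first claim follows from \eqref{eq:hq}. For the second, number the edges of $H'$ first. Then the sum \eqref{eq:qQ} for $H'$ is part of the sum for $H$. For a single edge, the left side of \eqref{eq:series} is $\sum_k(k+1)^{d+1}z^k$, whose numerator is the Eulerian polynomial.
\end{proof}

\subsection{The optimal range for large edges}

\begin{theorem}\label{thm:sharp}
For every $\varepsilon>0$ there is an $r_0$ with the following properties.
\begin{itemize}
\item[(i)] If $r,d\ge r_0$, then every $r$-uniform hypergraph on $r+d$ vertices satisfies
\[
h_i>0\quad\text{for }0\le i\le\Bigl(\frac1{e-1}-\varepsilon\Bigr)d,\qquad h_i>h_{i-1}\quad\text{for }1\le i\le\Bigl(\frac12-\varepsilon\Bigr)d .
\]
\item[(ii)] If $d\ge r_0$ and $r$ is large enough in terms of $d$, then some $r$-uniform hypergraph on $r+d$ vertices has $h_i<0$ for all $i$ with $(\frac1{e-1}+\varepsilon)d\le i\le(1-\varepsilon)d$.
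\end{itemize}
\end{theorem}

The constant $\frac12$ is optimal as well, since a single edge has $h_i=h_{d-i}$.

Put $\kappa_b=z(1-z)^{b-1}/b!$. Let $V_m$ be the sum of $\prod\kappa_{b_i}$ over all ways of cutting the last $m$ letters of $\pi$ into non-empty segments that contain no $F_s$ with $s<t$. Every segment with fewer than $r$ letters qualifies. So $Q=Q_{t,\pi}$ has the form
\begin{equation}\label{eq:type}
Q=\sum_{j=0}^J\frac{(1-z)^j}{j!}V_{d-j},\qquad V_0=1,\qquad V_m=\sum_{b=1}^{\ell_m}\kappa_bV_{m-b},
\end{equation}
for some integers $0\le J\le d$ and $\min(m,r-1)\le\ell_m\le m$. With the principal branch of the logarithm, define
\[
\lambda(z)=\frac{z-1}{\log z}=\int_0^1z^x\,dx,\qquad e_J(u)=\sum_{j=0}^J\frac{u^j}{j!}.
\]
The function $|\lambda|$ is continuous and positive on $\mathbb C\setminus\{0\}$. The integral shows that $|\lambda(z)|<\lambda(|z|)$ off the positive real axis.

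\begin{lemma}\label{lem:asym}
Let $I\subset(0,\infty)$ be a compact interval. There is a complex neighborhood $\Omega$ of $I$ such that the following hold as $\min(r,d)\to\infty$, uniformly in $z$ and in all $Q$ of the form \eqref{eq:type}.
\begin{itemize}
\item[(i)] For $|z|\in I$ we have $|Q(z)|\le|\lambda(z)|^de^{o(d)}$.
\item[(ii)] On $\Omega$ we have $\log|V_d|=d\log|\lambda|+o(d)$ and $Q/V_d=e_J(-\log z)+o(1)$. Moreover, $V_d>0$ on $I$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A_m$ be the solution of the recursion when $\ell_m=m$ for all $m$. Then
\begin{equation}\label{eq:euler}
\sum_{m\ge0}A_mx^m=\frac1{1-\sum_{b\ge1}\kappa_bx^b}=\frac{1-z}{1-ze^{(1-z)x}}.
\end{equation}
The poles are simple. They lie at $(\log z+2\pi\mathrm i\nu)/(z-1)$, $\nu\in\ZZ$; for $z=1$ the only pole is $x=1$. No pole is closer to the origin than $1/\lambda$. Comparing generating functions gives
\begin{equation}\label{eq:var}
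V_m=A_m-\sum_{s=1}^mA_{m-s}D_s,\qquad D_s=\sum_{b=\ell_s+1}^s\kappa_bV_{s-b}.
\end{equation}
Only indices $b\ge r$ occur in $D_s$. Put $\tau(\mu)=\sum_{b\ge r}|\kappa_b|\mu^{-b}$. As $r\to\infty$, this tends to $0$ uniformly for bounded $z$ and $1/\mu$.

(i) Fix $\eta>0$ and let $\mu=(1+\eta)|\lambda|$. By Cauchy's estimate and compactness, there is a constant $C$ with $\sum_m|A_m|\mu^{-m}\le C$ whenever $|z|\in I$. For large $r$ we have $C\tau(\mu)\le\frac12$, and then \eqref{eq:var} gives $|V_m|\le2C\mu^m$ by induction. Thus $|Q|\le2Ce^{|1-z|/\mu}\mu^d$. As $\eta$ is arbitrary, (i) follows.

(ii) Write $a_m=A_m/\lambda^m$, $a_{-1}=0$ and $v_m=V_m/\lambda^m$. On a small compact neighborhood $\Omega$ of $I$, the pole $1/\lambda$ is strictly dominant, and its residue is $-1$. So $a_m=\lambda+O(\theta^m)$ for some $\theta<1$. In particular $|a_m-a_{m-1}|\le C_1\theta^m$ for $m\ge0$.

Fix $0<\eta<\min(\frac12,1-\theta)$. Choose $m_0\ge1$ such that $|a_{m-1}/\lambda-1|\le\frac12$ and $|a_m/a_{m-1}-1|\le\eta$ for all $m\ge m_0$. We claim that for large $r$,
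\begin{equation}\label{eq:ratio}
|v_m/v_{m-1}-1|\le\eta\qquad(m_0\le m\le d).
\end{equation}
For $m<r$ we have $v_m=a_m$, so let $m\ge r>m_0$ and assume \eqref{eq:ratio} below $m$. Then
\begin{equation}\label{eq:back}
|v_s|\le C_2(1-\eta)^{s-m}|v_{m-1}|\qquad(0\le s<m),
\end{equation}
where $C_2$ depends only on $\Omega$. Put $\vartheta=\theta/(1-\eta)<1$. We subtract two consecutive instances of \eqref{eq:var} and apply \eqref{eq:back}, including the case $v_0=1$. This gives
\begin{align*}
|v_m-v_{m-1}|&\le C_1\theta^m+C_1\sum_{s=1}^m\theta^{m-s}|D_s\lambda^{-s}|\\
&\le C_1C_2\Bigl(\vartheta^r+\frac{\tau((1-\eta)|\lambda|)}{1-\vartheta}\Bigr)|v_{m-1}|.
\end{align*}
For large $r$ the last expression is at most $\eta|v_{m-1}|$, which proves \eqref{eq:ratio}.

It follows that $v_d>0$ on $I$. As $\eta$ is arbitrary, it also follows that $\log|v_d|=o(d)$ and that $v_{d-j}/v_d\to1$ for each fixed $j$. As in \eqref{eq:back}, we have $|v_{d-j}/v_d|\le2^{j+1}C_2$ for all $j\le d$. By dominated convergence,
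\[
\frac Q{V_d}=\sum_{j=0}^J\frac{(-\log z)^j}{j!}\,\frac{v_{d-j}}{v_d}=e_J(-\log z)+o(1).\qedhere
\]
\end{proof}

We now extract coefficients by the saddle point method, as is done for the Eulerian numbers in \cite{Ben}.

\begin{lemma}\label{lem:saddle}
Let $Q$ be of the form \eqref{eq:type}, and let $(Y,S)$ be one of the pairs
\[
\bigl(Q,\ (0,\tfrac1{e-1})\bigr),\qquad\bigl((1-z)Q,\ (0,\tfrac12)\bigr),\qquad\bigl(-Q,\ (\tfrac1{e-1},1)\bigr),
\]
where $J=1$ in the last case. Let $S'\subset S$ be compact. If $\min(r,d)$ is large enough in terms of $S'$, then $[z^\nu]Y>0$ whenever $\nu/d\in S'$.
\end{lemma}

\begin{proof}
Let $\psi(s)=\log\lambda(e^s)=\log\int_0^1e^{sx}dx$. On $\RR$ we have $\psi''>0$, since $\psi''(s)$ is a variance. The derivative $\psi'(s)=e^s/(e^s-1)-1/s$ increases from $0$ to $1$, with $\psi'(0)=\frac12$ and $\psi'(1)=\frac1{e-1}$. So we can choose a compact interval $I$ in $(0,e)$, $(0,1)$ or $(e,\infty)$, respectively, such that $S'$ lies in the interior of $\psi'(\log I)$.

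For real $u>-1$ we have $e_J(u)\ge\min(1,1+u)>0$ for all $J$. For $u<-1$ we have $e_1(u)<0$. The functions $e_J$ are equicontinuous on bounded sets. After shrinking $\Omega$ to a thin rectangle around $I$, Lemma~\ref{lem:asym}(ii) therefore shows in all three cases that $Y$ is positive on $I$, has no zeros in $\Omega$, and satisfies $\log|Y|=d\log|\lambda|+o(d)$ there.

Let $\Psi(s)=d^{-1}\log Y(e^s)$, with the branch that is real on $\log I$. The holomorphic function $\Psi-\psi$ is real on $\log I$, and its real part tends to $0$ uniformly. Hence $\Psi\to\psi$ with all derivatives on a fixed neighborhood of $\log I$. In particular there is an $s\in\log I$ with $\Psi'(s)=\nu/d$. By Cauchy's formula, $[z^\nu]Y$ is a positive multiple of
\[
\int_{-\pi}^{\pi}\frac{Y(e^{s+\mathrm i\varphi})}{Y(e^s)}\,e^{-\mathrm i\nu\varphi}\,d\varphi .
\]
Fix a small $\varphi_0>0$, depending only on $I$. For $|\varphi|\le\varphi_0$ the integrand is $\exp(-d\Psi''(s)\varphi^2/2+O(d|\varphi|^3))$, so this part contributes $(1+o(1))\sqrt{2\pi/(d\psi''(s))}$. The remaining part is exponentially small in $d$, by Lemma~\ref{lem:asym}(i) and the inequality $|\lambda(z)|<\lambda(|z|)$.
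\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) By \eqref{eq:hq}, it suffices to show $q_i>0$ and $q_i>q_{i-1}$ in the respective ranges. For $d\ge60$, the indices $i\le d/12$ are covered by \eqref{eq:qsmall}. For the other indices, apply the first two cases of Lemma~\ref{lem:saddle} to every summand of \eqref{eq:qQ}.

(ii) Fix $d$ and let $n=r+d\to\infty$. Some element of $\ZZ/n\ZZ$ is the sum of $N\ge\binom nd/n$ different $d$-subsets of $\ZZ/n\ZZ$. Let the edges of $H$ be the complements of these subsets. For $n>2d$, the hypergraph $H$ is intersecting. No two of the subsets share $d-1$ elements. So $K_H$ has $N$ faces of size $d$, exactly $dN$ faces of size $d-1$, and $O(n^{d-2})=o(N)$ smaller faces. By \eqref{eq:euler} we have $(1-z)^{m+1}\sum_kk^mz^k=m!\,A_m$. Thus \eqref{eq:chi} gives, coefficientwise,
\[
\frac{q(z)}{N\,d!}=\frac1{N\,d!}\sum_{\sigma\in K_H}|\sigma|!\,(1-z)^{d-|\sigma|}A_{|\sigma|}\longrightarrow A_d+(1-z)A_{d-1}.
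\]
The limit has the form \eqref{eq:type} with $J=1$, for every $r$. By the third case of Lemma~\ref{lem:saddle}, both $q_i$ and $q_{i-1}$ are negative in the stated range once $d$, and then $n$, is large enough. Now apply \eqref{eq:hq}.
\end{proof}

\begin{remark}\label{rem:open}\rm
For a fixed small edge size such as $r=3$, we obtain only the range of Theorem~\ref{thm:linear}. The constant $1/11$ comes from the method, and we do not know the best one. In particular, we do not know whether $h_i>0$ for $i\le(\frac12-o(1))d$ holds for all uniform hypergraphs.
\end{remark}

\section{The homotopy types of coloring complexes}\label{sec:homotopy}

An edge of minimal size spans a top-dimensional sphere in $\Delta_H$ \cite[Section 3]{BDK}. So the top homology of a coloring complex never vanishes, and the spheres in the next theorem cannot be omitted. For general subspace arrangements, intersection lattices are known to have arbitrary homotopy type \cite{ZZ}. The theorem obtains this behavior for the coloring complex itself, with no suspension and in the same dimension.

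\begin{theorem}\label{thm:universal}
Let $m\ge1$, and let $X$ be a finite connected simplicial complex of dimension at most $m$. There is an intersecting uniform hypergraph $H$ such that $\dim\Delta_H=m$ and
\[
\Delta_H\simeq X\vee S^m\vee\dots\vee S^m .
\]
In particular, every finitely presented group is the fundamental group of a two-dimensional coloring complex.
\end{theorem}

\begin{proof}
Embed $X$ piecewise linearly in $\RR^{2m+2}$, and let $M$ be a regular neighborhood. We may triangulate $M$ as a combinatorial manifold that collapses simplicially onto a subdivision of $X$ \cite{JHC}. Let $K$ be the $m$-skeleton of $M$, and let $[n]$ be its vertex set. Then $K$ is pure and connected, and $n>2(m+1)$. So $K=K_H$ for an intersecting uniform hypergraph $H$, and $\dim\Delta_H=m$.

By Lemma~\ref{lem:coord} and the formula of Bj\"orner, Wachs and Welker for inflations of connected complexes \cite[Theorem 6.2]{BWW},
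\begin{equation}\label{eq:wedge}
\Delta_H\cong O(K)\simeq K\vee\bigvee_{\emptyset\ne\sigma\in K}S^{|\sigma|-1}*\lk_K(\sigma).
\end{equation}
For $\sigma\ne\emptyset$, the link $\lk_K(\sigma)$ is the $(m-|\sigma|)$-skeleton of a sphere or ball of larger dimension. It is therefore homotopy equivalent to a wedge of $(m-|\sigma|)$-spheres, and its term in \eqref{eq:wedge} is a wedge of $m$-spheres.

It remains to identify $K$. Build $M$ from the subdivision of $X$ by elementary expansions, each adding a simplex $\tau$ and one of its facets $\sigma$. If $\dim\sigma\ne m$, the homotopy type of the $m$-skeleton does not change. If $\dim\sigma=m$, an $m$-cell is attached along $\partial\sigma$. This sphere bounds the ball formed by the other facets of $\tau$, which is already present. So the step adds a wedge summand $S^m$. Hence $K\simeq X\vee S^m\vee\dots\vee S^m$.
\end{proof}

\begin{example}\rm
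For the $3$-uniform hypergraph on six vertices from Example~\ref{ex:CM}(ii), formula \eqref{eq:wedge} shows that $\Delta_H$ is homotopy equivalent to the wedge of $\RR P^2$ and $6+15+10=31$ two-spheres. For comparison, the example in \cite[Section 5.2]{BDK} of a coloring complex that is not a wedge of spheres is $5$-uniform on nine vertices.
\end{example}

\end{document}
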